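\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{GL_{1}}
\newcommand{\gl}{gl_{1}}
\newcommand{\einfty}{E_{\infty}}
\newcommand{\splus}{\Sigma^{\infty}_{+}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\BUsix}{BU\langle 6\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Barc}{Bar}

\begin{document}

\title[The Hopkins--Mahowald theorem over complex cobordism]
{Units, Thom spectra, and the optimal Hopkins--Mahowald theorem over
complex cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how commutative a presentation of ordinary homology as a
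Thom spectrum over complex cobordism can be.  Cranford showed that the
$p$-local integers are the Thom spectrum of a three-fold loop map out
of $SU$, and are not the Thom spectrum of a $(2p+2)$-fold loop map out
of $SU$.  We close this gap, and remove the restriction on the base
space.  Specifically, for every prime $p$ and every four-fold loop map
\[
   f\colon X\to B\GL MU^{\wedge}_{p},
\]
the Thom spectrum $Mf$ is neither $H\Z_{p}$ nor any $H\Z/p^{k}$.
The obstruction is a $p$th power in the Brown--Peterson homology of
the third delooping of $X$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Mahowald at the prime $2$ and of Hopkins at odd primes,
$H\F_{p}$ is the Thom spectrum of a double loop map from
$\Omega^{2}S^{3}$ to the classifying space of the units of the
$p$-complete sphere \cite{Mahowald,BCS,AB}.  Passing to the universal
cover yields $H\Z_{p}$.  The number of deloopings matters: an $n$-fold
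loop map identifies the first $n$ iterated bar constructions
associated to its Thom spectrum with the chains on spaces.

One can do better after replacing the sphere by complex cobordism.
Cranford \cite{Cranford} has shown that $H\Z_{(p)}$ is an $E_{3}$ Thom
spectrum over $MU_{(p)}$ with base space $SU$, and that over this base
space there is no $E_{2p+2}$ presentation, even after $p$-completion.
This leaves the range $4\leq n\leq 2p+1$ undecided, and it leaves open
the possibility that some other base space does better.  The purpose of
this paper is to settle both points.

Fix a prime $p$, and let $R=MU^{\wedge}_{p}$.  Throughout the paper,
spectra, smash products, and Thom spectra are implicitly $p$-completed.

\begin{Theorem}\label{t-main}
Let $A$ be $\Z_{p}$, or $\Z/p^{k}$ for some $k\geq 1$.
\begin{enumerate}
\item If $X$ is any four-fold loop space and $f\colon X\to B\GL R$ is
any four-fold loop map, then $Mf$ is not equivalent to $HA$.
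\item If $A\neq \Z/4$, then there is a covering space $X$ of the
infinite unitary group and a three-fold loop map $f\colon X\to B\GL R$
such that $Mf\simeq HA$.
\end{enumerate}
\end{Theorem}

Thus $H\F_{p}$ and $H\Z_{p}$ are $E_{n}$ Thom spectra over $R$ if and
only if $n\leq 3$.  By extension of scalars, the first part applies
equally to Thom spectra over $MU$ and $MU_{(p)}$.  The first part is the
main result.  The second is due to Cranford for $\F_{2}$ and $\Z_{p}$,
and we include a proof which covers all the cases at once.  We do not
decide whether $H\Z/4$ has an $E_{3}$ presentation.

\subsection{The discrete model}

The construction behind the proof is easiest to see for a discrete
commutative ring $k$.  If $G$ is an abelian group and
$\chi\colon G\to k^{\times}$ is a character, then the associated
``Thom spectrum'' is the quotient
\begin{equation}\label{eq:discrete}
   k\otimes_{k[G]}k = k/(\chi(g)-1 : g\in G),
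\end{equation}
where $k[G]$ acts through the augmentation on one side and through
$\chi$ on the other.  The character also determines a map of augmented
$k$-algebras
\begin{equation}\label{eq:ratio}
   k[G]\to k\otimes k,\qquad g\mapsto \chi(g)^{-1}\otimes\chi(g),
\end{equation}
whose target depends on neither $G$ nor $\chi$.

\subsection{The comparison map and its deloopings}

For complex cobordism the target of \eqref{eq:ratio} is again a group
ring, namely $R\wedge R\simeq R[BU]$.  A four-fold loop map
$f\colon X\to B\GL R$ therefore gives a map of augmented $E_{5}$
algebras $R[\Omega X]\to R[BU]$.  This need not come from a map of
spaces, but we can still apply the bar construction to it four times.
The result is a homomorphism of Pontryagin rings
\[
   \varphi\colon BP_{*}(B^{3}X)\to BP_{*}(\BUsix).
\]
In \S\ref{sec:e4} we show that if $Mf\simeq H\Z_{p}$, then in mod $p$
homology $\varphi$ annihilates the primitives of degree $2p^{k}+2$,
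$k\geq 1$, and no others.

In \S\ref{sec:powers} we show that there is no such homomorphism.  Let
$a$ and $a'$ be the first two primitives in the kernel, and work modulo
$(p,v_{1})$.  Because $B^{3}X$ is a space, $a^{p}$ must be a non-zero
multiple of $v_{2}a$, and this forces $(a')^{p}$ to be non-zero.
Because $\varphi$ is multiplicative, $(a')^{p}$ must be a multiple of
$v_{3}a$.  But the first Quillen operation annihilates $p$th powers, and
does not annihilate $v_{3}a$.  For a three-fold loop map, $\varphi$
exists but need not be multiplicative, and this is why the line is
drawn between $3$ and $4$ at every prime.

\subsection{Historical remarks and related work}

Multiplicative structures on Thom spectra go back to Mahowald
\cite{Mahowald} and Lewis \cite[Ch.~IX]{LMS}.  We use the description
of a Thom spectrum as a relative smash product, and the adjunction
between group rings and units, from \cite{ABGHR}; for the $E_{n}$
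versions see \cite{AB}.  Over the sphere, Kitchloo \cite{Kitchloo}
obtained $E_{2}$ presentations of $H\Z/p^{k}$ for $p^{k}\neq 4$, and
Ji \cite{Ji} has shown that $H\Z/4$ has none.  Our use of finite covers
in the second part of Theorem~\ref{t-main} follows Kitchloo.

The closest earlier work is \cite{Cranford}.  Besides the results
quoted above, it shows that $H\F_{2}$ is an $E_{3}$ but not an $E_{4}$
Thom spectrum over complex cobordism with base space $U$.

The idea of obstructing an $n$-fold loop presentation by computing the
homology of the deloopings of a hypothetical base space is due to
Angeltveit, Hill, and Lawson \cite{AHL}, who used it for $ko$ and $ku$.
Iterated bar constructions relative to $MU$, and their evenness, are
central to the work of Hahn and Wilson \cite{HW}; the two lemmas of
\S\ref{sec:prelim-bar} are of the kind found there.  Constructing loop
maps to units from the even cells of a delooping is the method of
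Chadwick and Mandell \cite{CM}.  Finally, the relation between $a^{p}$
and $v_{2}a$ is familiar from the calculation of $K(2)_{*}K(\Z,3)$ by
Ravenel and Wilson \cite{RW}.

\section{Units and bar constructions}\label{sec:prelim}

In this section we fix notation and collect the standard facts that we
need.  We then reduce to the case of a simply connected base space.

Write $R_{*}=\Z_{p}[x_{1},x_{2},\dots]$ with $|x_{i}|=2i$.  Set
$x_{0}=p$ and $\m=(x_{0},x_{1},\dots)$.  For a ring spectrum $E$ and a
space $Y$, let $E[Y]=E\wedge\splus Y$ and $E_{*}Y=\pi_{*}E[Y]$.  Homology
$H_{*}Y$ has coefficients in $\F_{p}$ unless otherwise indicated.  If
$H_{*}Y$ is even and of finite type, then the completion of $\splus Y$
is built from even cells, finitely many in each dimension.  In that case
$R_{*}Y$, $BP_{*}Y$, and $H_{*}(Y;\Z_{p})$ are free over the
coefficients, and they and $H_{*}Y$ are related by extension of scalars.

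We write $P$ and $Q$ for primitives and indecomposables.  Let $H$ be a
connected bicommutative Hopf algebra of finite type over $\F_{p}$.
Borel's theorem says that $H$ is a tensor product of monogenic algebras
\cite[7.11]{MM}.  We also use the following fact \cite[4.21]{MM}:
\begin{equation}\label{eq:MM}
   \text{the kernel of $PH\to QH$ consists of $p$th powers.}
\end{equation}
Dually, $PH\to QH$ is surjective in any degree in which the dual of $H$
has no non-zero $p$th powers.

\subsection{Thom spectra}

Let $f\colon X\to B\GL R$ be an $n$-fold loop map, with $n\geq 1$.  Its
Thom spectrum $Mf$ is a connective $E_{n}$ $R$-algebra.  It is a wedge
of equivalent summands indexed by $\pi_{0}X$, so if $Mf\simeq HA$ with
$A$ as in Theorem~\ref{t-main}, then $X$ is connected.  We assume this
from now on.

Let $G=\Omega X$.  The $E_{n+1}$ map $\Omega f\colon G\to\GL R$ is
adjoint to a map of $E_{n+1}$ ring spectra $\chi_{0}\colon\splus G\to R$,
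which extends to a map of $R$-algebras $\chi\colon R[G]\to R$.  Writing
$\epsilon$ for the augmentation of $R[G]$, we have
\begin{equation}\label{eq:thom}
   Mf\simeq R\wedge_{R[G]}R,
\end{equation}
formed using $\epsilon$ and $\chi$ \cite{ABGHR}.  In particular
$\pi_{0}Mf$ is the quotient of $\Z_{p}$ given by \eqref{eq:discrete}.
If $Mf$ is equivalent to $HA$ as a spectrum, then the truncation
$Mf\to H\pi_{0}Mf$ identifies it with $HA$ as an $E_{n}$ $R$-algebra.

If $R\to E$ is a map of $\einfty$ ring spectra and the composite
$X\to B\GL E$ is null as an $n$-fold loop map, then there is a Thom
isomorphism of $E_{n}$ $E$-algebras \cite[\S3]{AB}
\begin{equation}\label{eq:thomiso}
   E\wedge_{R}Mf\simeq E[X].
\end{equation}
This applies to $E=H\Z_{p}$ if $X$ is simply connected, and to
$E=H\F_{p}$ if $f$ carries $\pi_{1}X$ into $1+p\Z_{p}$.  The latter
condition holds whenever $\pi_{0}Mf\neq 0$.

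\subsection{Bar constructions and Dyer--Lashof operations}
\label{sec:prelim-bar}

If $C$ is an augmented $E_{m}$ algebra over an $\einfty$ ring spectrum
$E$, then $\Barc C=E\wedge_{C}E$ is an augmented $E_{m-1}$ algebra with
a natural coproduct.  There is a natural suspension map $\sigma$, of
degree one, from the augmentation ideal of $\pi_{*}C$ to
$\pi_{*}\Barc C$.  It annihilates decomposables.  For $C=E[G]$ we have
$\Barc C\simeq E[BG]$, the coproduct is induced by the diagonal, and
$\sigma$ is the homology suspension.

\begin{Lemma}\label{l-susp}
Let $G$ be a connected three-fold loop space such that $H_{*}G$ is a
polynomial algebra of finite type on generators of even degree.  Then
$H^{*}B^{2}G$ is polynomial on generators of even degree, and the
suspensions
\[
   QH_{d}G\xrightarrow{\sigma}QH_{d+1}BG\xrightarrow{\sigma}PH_{d+2}B^{2}G
\]
are isomorphisms.
\end{Lemma}

\begin{proof}
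The $E^{2}$ term of the bar spectral sequence for $H_{*}BG$ is the
exterior algebra on $\sigma QH_{*}G$.  It is generated in filtration
one, so the spectral sequence collapses.  The square of a generator has
even degree and filtration at most one, and so is zero.  Thus $H_{*}BG$
is exterior on $\sigma QH_{*}G$.  The $E_{2}$ term of the bar spectral
sequence for $H^{*}B^{2}G$ is then polynomial on the dual of
$\sigma QH_{*}BG$.  It is concentrated in even degrees, and so this
spectral sequence collapses too.  It follows that $H^{*}B^{2}G$ is
polynomial, and that the second suspension is an injection between
vector spaces of the same dimension.
\end{proof}

The same argument shows that
\[
   T=\pi_{*}(H\F_{p}\wedge_{R}H\F_{p})
    =\Lambda(\sigma x_{0},\sigma x_{1},\dots),
   \qquad \sigma\colon\m/\m^{2}\cong QT.
\]
Here, for $x\in\m$, the class $\sigma x$ is the image of the top cell
under the map induced by $R/x\to H\F_{p}$.  Similarly
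$T_{0}=\pi_{*}(H\F_{p}\wedge_{R}H\Z_{p})$ is the subalgebra
$\Lambda(\sigma x_{1},\sigma x_{2},\dots)$ of $T$.

For a class $y$ of degree $2j-1$, let $\xi(y)$ be the Dyer--Lashof
operation $Q^{j}y$ (or $Q^{2j}y$ if $p=2$), of degree $2pj-1$.  It is
preserved by maps of $E_{3}$ algebras over $H\F_{p}$, and in the
homology of a three-fold loop space it satisfies
\begin{equation}\label{eq:xi}
   \sigma\xi(y)=\pm(\sigma y)^{p};
\end{equation}
see \cite[Ch.~III]{CLM}.  On $T$ it is additive and preserves
decomposables.

\begin{Lemma}\label{l-xi}
For every $j\geq 1$, the map $\xi\colon QT_{2j-1}\to QT_{2pj-1}$ is an
isomorphism.
\end{Lemma}

\begin{proof}
Both groups are one-dimensional.  Consider the maps of $\einfty$
algebras
\[
 H\F_{p}\wedge H\F_{p}\to
 H\F_{p}\wedge_{H\F_{p}\wedge R}(H\F_{p}\wedge H\F_{p})\to
 H\F_{p}\wedge_{H\F_{p}\wedge R}H\F_{p}\simeq H\F_{p}[SU].
\]
The middle term is $H\F_{p}\wedge_{R}H\F_{p}$.  Its K\"unneth spectral
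sequence shows that $T$ is generated by two families of classes.  The
first consists of the images of the Milnor generators $\bar\tau_{k}$
(or $\bar\xi_{k+1}$ if $p=2$), in degrees $2p^{k}-1$.  The second
consists of one class $y_{j}$ of degree $2j-1$ for each $j$ which is not
a power of $p$, and $y_{j}$ maps to an exterior generator of $H_{*}SU$.
There is one class in each odd degree, so all of them are indecomposable.

Steinberger's formula $\xi(\bar\tau_{k})=\bar\tau_{k+1}$
\cite[\S III.2]{BMMS} proves the lemma when $j$ is a power of $p$.  Since
$H_{*}BSU$ is polynomial, \eqref{eq:xi} shows that $\xi$ takes
indecomposables of $H_{*}SU$ to indecomposables.  This proves it for the
remaining $j$.
\end{proof}

\subsection{Passage to the universal cover}

\begin{Lemma}\label{l-cover}
Let $f\colon X\to B\GL R$ be a loop map with $Mf\simeq HA$, where $A$ is
$\Z_{p}$ or $\Z/p^{k}$.  Let $\tilde f$ be its restriction to the
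universal cover $\tilde X$.  Then $M\tilde f\simeq H\Z_{p}$.
\end{Lemma}

\begin{proof}
By \eqref{eq:thomiso}, $H_{*}X\cong\pi_{*}(H\F_{p}\wedge_{R}HA)$.  This
is additively $T_{0}$ if $A=\Z_{p}$, and $T_{0}\otimes\Lambda(e)$ with
$|e|=1$ otherwise.  In particular $H_{2}X=0$.  So $\pi=\pi_{1}X$ has no
$p$-torsion, and $H_{*}B\pi=\Lambda(\pi/p)$, where $\pi/p=H_{1}X$ has
dimension at most one.  Since $X$ is a loop space, $\pi$ acts trivially
on $H_{*}\tilde X$, and the Serre spectral sequence of
$\tilde X\to X\to B\pi$ collapses.  Therefore $H_{*}\tilde X\to H_{*}X$
is injective, and $H_{*}\tilde X$ has the Poincar\'e series of $T_{0}$.

Now $\pi_{0}M\tilde f=\Z_{p}$, and $M\tilde f\to Mf$ factors through the
truncation $M\tilde f\to H\Z_{p}$.  After applying
$H\F_{p}\wedge_{R}(-)$, the truncation is injective on homotopy groups,
and so bijective.  This functor detects equivalences of connective
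$p$-complete $R$-modules.
\end{proof}

\section{$E_{3}$ Thom spectra}\label{sec:e3}

In this section we construct the three-fold loop maps of
Theorem~\ref{t-main}.  The map we build visibly kills a generator of
$R_{*}$ in degree $2i$ whenever $i+1$ is prime to $p$.  The operation
$\xi$ takes care of the other degrees.

\begin{Proposition}\label{p-e3}
There is a three-fold loop map $f\colon U\to B\GL R$, carrying a
generator of $\pi_{1}U$ to $1+p$, such that $Mf\simeq H\F_{p}$.
\end{Proposition}

\begin{proof}
By Bott periodicity, $\Omega^{3}BSU\simeq U$ and
$\Omega^{4}BSU\simeq\Z\times BU$.  The space $BSU$ has even cells, and
the spectrum $\gl R$ has even homotopy groups.  Hence every class in
$H^{2i+4}(BSU;\pi_{2i}\gl R)$ lifts to a pointed map
\[
   BSU\to\Omega^{\infty}\Sigma^{4}\tau_{\geq 2i}\,\gl R.
\]
Let $g_{0}$ be a lift of $c_{2}\otimes(1+p)$, and for $i\geq 1$ let
$g_{i}$ be a lift of $c_{i+2}\otimes x_{i}$.  Since the connectivities
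tend to infinity, for any $\lambda_{i}\in\{0,1\}$ we may form the sum
\[
   g=g_{0}+\sum_{i\geq 1}\lambda_{i}g_{i}\colon BSU\to
   \Omega^{\infty}\Sigma^{4}\gl R.
\]
Let $f=\Omega^{3}g$, and let $\chi\colon R_{*}(\Z\times BU)\to R_{*}$ be
the associated homomorphism.  On $R_{*}BU=R_{*}[b_{1},b_{2},\dots]$ it
is given by pairing with the unit $\Omega^{4}g\in R^{0}(BU)$, which is
the product of $\Omega^{4}g_{0}$ and the units
$(\Omega^{4}g_{i})^{\lambda_{i}}$.

On the $2i$-skeleton of $BU$ we have $\Omega^{4}g_{i}=1+x_{i}u_{i}$,
where $u_{i}\in H^{2i}(BU;\Z)$ is the four-fold cohomology suspension
of $c_{i+2}$.  The class $u_{i}$ is primitive, and takes the value
$\pm(i+1)!$ on a generator of $\pi_{2i}BU$.  The Newton class $s_{i}$
generates the primitives, takes the value $\pm i!$ there, and has
$\langle s_{i},b_{i}\rangle=1$.  So $u_{i}=\pm(i+1)s_{i}$, and
\[
   \chi(b_{i})=\pm(i+1)\lambda_{i}x_{i}
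   +(\text{a term depending only on $\lambda_{1},\dots,\lambda_{i-1}$}).
\]
We may therefore choose the $\lambda_{i}$ inductively so that
$\chi(b_{i})$ is non-zero in $\m/\m^{2}$ whenever $p\nmid i+1$.

By \eqref{eq:thom}, $\pi_{0}Mf=\F_{p}$, and each $\chi(b_{i})$ maps to
zero in $\pi_{*}Mf$.  The truncation $Mf\to H\F_{p}$ is a map of $E_{3}$
algebras, and it induces
\[
   \theta\colon H_{*}U\cong\pi_{*}(H\F_{p}\wedge_{R}Mf)\to T.
\]
The image of $\theta$ is a subalgebra closed under $\xi$.  It contains
$\sigma p$ and the $\sigma\chi(b_{i})$, and so contains an
indecomposable of degree $2j-1$ for every $j$ prime to $p$.  By
Lemma~\ref{l-xi}, $\theta$ is surjective.  Its source and target have
the same Poincar\'e series, so it is an isomorphism, and
$Mf\to H\F_{p}$ is an equivalence.
\end{proof}

\section{$E_{4}$ Thom spectra and the comparison map}\label{sec:e4}

In this section we suppose that $X$ is a simply connected four-fold
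loop space, and that $f\colon X\to B\GL R$ is a four-fold loop map with
$Mf\simeq H\Z_{p}$.  We work out the consequences for $G=\Omega X$ and
its deloopings.  The starting point is the equivalence of $E_{4}$
algebras
\begin{equation}\label{eq:chains}
   H\Z_{p}[X]\simeq H\Z_{p}\wedge_{R}H\Z_{p}
\end{equation}
provided by \eqref{eq:thomiso}.  In particular $H_{*}X\cong T_{0}$, as
algebras with the operation $\xi$.

\subsection{The homology of the loop space}

\begin{Lemma}\label{l-G}
There are classes $b_{i}\in R_{2i}G$ with $\epsilon(b_{i})=0$ such that
$R_{*}G=R_{*}[b_{1},b_{2},\dots]$.  The elements $\chi(b_{i})$ are
polynomial generators of $R_{*}$ over $\Z_{p}$.
\end{Lemma}

\begin{proof}
The algebra $H_{*}X$ is exterior on generators of odd degree.  By
\eqref{eq:MM} its primitives also lie in odd degrees.  Dually, the
primitives and indecomposables of $H^{*}X$ lie in odd degrees.  When
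$p=2$, a non-zero square of least positive degree in $H^{*}X$ would be a
primitive of even degree, so there is none.  Borel's theorem now shows
that $H^{*}X$ is exterior, with one generator in each of the degrees
$3,5,7,\dots$.

The $E^{2}$ term of the cobar spectral sequence for $H_{*}G$ is
therefore polynomial on one generator in each positive even degree.  The
spectral sequence collapses, and the commutative ring $H_{*}G$ is
polynomial.  We take the $b_{i}$ to be lifts of its generators.

The augmentation identifies $R$ with $R[G]/(b_{1},b_{2},\dots)$, so
\eqref{eq:thom} gives
\[
   Mf\simeq R/(\chi(b_{1}),\chi(b_{2}),\dots).
\]
Suppose inductively that $\chi(b_{1}),\dots,\chi(b_{i-1})$ are
polynomial generators.  The quotient of $R$ by these has homotopy
$\Z_{p}[x_{i},x_{i+1},\dots]$, and so $\pi_{2i}Mf$ is the quotient of
$\Z_{p}\{x_{i}\}$ by the image of $\chi(b_{i})$.  As this group is zero,
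$\chi(b_{i})$ is a generator.
\end{proof}

\subsection{The comparison map}

Regard $R\wedge R$ as an $\einfty$ $R$-algebra using the left unit
$\eta_{L}$, augmented by the multiplication.  The Thom isomorphism for
$MU$ identifies it with $R[BU]$, as an augmented $\einfty$ $R$-algebra
\cite{LMS,AB}.  The map of spectra
\[
   \gl(\eta_{R})-\gl(\eta_{L})\colon\gl R\to\gl(R\wedge R)
\]
is canonically null after composition with the multiplication.
Precomposing its zeroth space with $\Omega f$ and using the adjunction
between group rings and units, we obtain a map of augmented $E_{5}$
$R$-algebras
\[
   \Phi_{0}\colon R[G]\to R\wedge R\simeq R[BU].
\]
This is the analogue of \eqref{eq:ratio}.  For $k\leq 4$, applying the
bar construction $k$ times gives a map of augmented $E_{5-k}$
$R$-algebras
\[
   \Phi_{k}\colon R[B^{k}G]\to R[B^{k}BU].
\]
Let $\varphi_{k}\colon H_{*}B^{k}G\to H_{*}B^{k}BU$ be the map obtained
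by extension of scalars to $H\F_{p}$.  The $\varphi_{k}$ are ring
homomorphisms and commute with suspension.  For $k\geq 1$ they also
preserve coproducts.

\begin{Lemma}\label{l-phi0}
The map $\varphi_{0}\colon QH_{2i}G\to QH_{2i}BU$ is zero if $i+1$ is a
power of $p$, and is an isomorphism otherwise.
\end{Lemma}

\begin{proof}
The space $G$ is connected and $\GL H\F_{p}$ is discrete, so the left
unit contributes nothing after extension of scalars.  Thus $\varphi_{0}$
is the map $H_{*}G\to H_{*}MU$ induced by $\chi_{0}$.

Consider the two ring homomorphisms
\[
   1\wedge\chi_{0},\ \ \eta_{R}\circ\chi\colon\ R_{*}G\to\pi_{*}(R\wedge R).
\]
They agree on the Hurewicz image of $\pi_{*}\splus G$.  Rationally,
$b_{i}$ is the sum of an element of this image and of products of
elements of positive degree.  So the two images of $b_{i}$ agree modulo
decomposables after rationalization.  They then agree modulo
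decomposables integrally, since $\pi_{*}(R\wedge R)$ is polynomial over
$\Z_{p}$.

It follows that $\varphi_{0}(b_{i})$ is congruent modulo decomposables to
the mod $p$ Hurewicz image of the generator $\chi(b_{i})$.  By Milnor's
theorem \cite[\S3.1]{Ravenel}, that class is indecomposable if and only
if $i+1$ is not a power of $p$.
\end{proof}

\subsection{The second and fourth deloopings}

Recall that $B^{2}BU\simeq BSU$ and $B^{4}BU\simeq\BUsix$.

\begin{Lemma}\label{l-phi2}
The ring $H_{*}B^{2}G$ is polynomial on one generator of degree $2j$ for
each $j\geq 2$.  The map $\varphi_{2}\colon QH_{2j}B^{2}G\to QH_{2j}BSU$
is zero if $j$ is a power of $p$, and is an isomorphism otherwise.
\end{Lemma}

\begin{proof}
Let $H=H_{*}B^{2}G$.  By Lemmas~\ref{l-susp} and~\ref{l-G}, the dual of
$H$ is polynomial on one generator in each even degree $\geq 4$, and
$PH=\sigma QH_{*}X$.  By Lemma~\ref{l-xi} and \eqref{eq:xi}, the $p$th
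power map is injective on $PH$.  It is a map of coalgebras, so it is
injective on $H$.  Borel's theorem shows that $H$ is polynomial, and its
Poincar\'e series gives the degrees of the generators.

By Lemmas~\ref{l-susp} and~\ref{l-phi0}, the assertion about
$\varphi_{2}$ is true with primitives in place of indecomposables.  If
$j$ is prime to $p$, or if $j=p$, then neither $H$ nor $H_{*}BSU$ has
non-zero $p$th powers in degree $2j$.  By \eqref{eq:MM}, primitives and
indecomposables agree in that degree, and the assertion follows for
these $j$.

Finally, the duals of both Hopf algebras are polynomial, so in both the
Verschiebung is surjective.  For $j\geq 2$ it therefore induces an
isomorphism between the one-dimensional spaces of indecomposables in
degrees $2pj$ and $2j$.  It commutes with the map of Hopf algebras
$\varphi_{2}$, and so the assertion for $j$ implies the assertion for
$pj$.
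\end{proof}

We summarize what we have learned about the space $Y=B^{4}G=B^{3}X$.

\begin{Proposition}\label{p-Y}
The loop space $Y$ has the following properties.
\begin{enumerate}
\item $H^{*}Y$ is polynomial on one generator in each even degree
$\geq 6$.
\item The Pontryagin ring $BP_{*}Y$ is commutative.
\item There is a map of augmented $BP_{*}$-algebras
$\varphi\colon BP_{*}Y\to BP_{*}\BUsix$ whose reduction to mod $p$
homology is zero on $PH_{d}Y$ if $d=2p^{k}+2$ for some $k\geq 1$, and is
injective on $PH_{d}Y$ for all other $d$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma~\ref{l-phi2}, we may apply Lemma~\ref{l-susp} to the three-fold
loop spaces $B^{2}G$ and $BSU$.  This gives (1).  It also identifies
$\varphi_{4}$ on primitives of degree $2j+2$ with $\varphi_{2}$ on
indecomposables of degree $2j$.  To obtain (3), extend scalars in the
ring homomorphism $\pi_{*}\Phi_{4}$ along $R_{*}\to BP_{*}$.

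For (2), note that \eqref{eq:chains} respects augmentations, since on
both sides the augmentation is the truncation to $\pi_{0}$.  Its
right-hand side is an $\einfty$ algebra, and so the same is true of the
three-fold bar construction of that side.  Thus the Pontryagin ring
$H_{*}(Y;\Z_{p})$ is commutative.  The ring $BP_{*}Y$ is torsion-free,
and rationally it is $BP_{*}\otimes_{\Z_{p}}H_{*}(Y;\Z_{p})$.
\end{proof}

\section{$p$th powers in Brown--Peterson homology}\label{sec:powers}

In this section we prove the following result, which makes no reference
to Thom spectra, and then deduce Theorem~\ref{t-main}.

\begin{Proposition}\label{p-noY}
No loop space has the three properties listed in Proposition~\ref{p-Y}.
\end{Proposition}

Suppose that $Y$ is such a space.

\subsection{Quillen operations}

We recall what we need from \cite[Ch.~4]{Ravenel}.  The Quillen
operations $r_{E}$, indexed by sequences $E=(e_{1},e_{2},\dots)$, act on
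$BP_{*}Y$ and preserve its augmentation ideal.  They satisfy the Cartan
formula.  For $v\in BP_{*}$, the element $r_{E}(v)$ is the coefficient of
$t^{E}$ in $\eta_{R}(v)$.  The operators which they induce on $H_{*}Y$
span the same space as the duals of the reduced power operations.  We
write $r_{n}=r_{(n,0,\dots)}$, and $\mathcal{P}^{n}=Sq^{2n}$ if $p=2$.
For the Hazewinkel generators,
\begin{equation}\label{eq:etaR}
\begin{aligned}
 \eta_{R}(v_{1})&=v_{1}+pt_{1},\\
 \eta_{R}(v_{2})&\equiv v_{2}+v_{1}t_{1}^{p}-v_{1}^{p}t_{1}
     &&\text{mod } p,\\
 \eta_{R}(v_{3})&\equiv v_{3}+v_{2}t_{1}^{p^{2}}-v_{2}^{p}t_{1}
     &&\text{mod } (p,v_{1}).
\end{aligned}
\end{equation}

Let
\[
   k_{*}=BP_{*}/(p,v_{1})=\F_{p}[v_{2},v_{3},\dots],\qquad
   L=BP_{*}Y/(p,v_{1}).
\]
Then $L$ is a commutative Hopf algebra, free over $k_{*}$.  The ideal
$(p,v_{1})$ is invariant, so the $r_{E}$ act on $L$.

The reduced homology of $Y$ begins in degree $6$, and $|v_{2}|=2p^{2}-2$.
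Hence $L\to H_{*}Y$ is an isomorphism on augmentation ideals in degrees
less than $2p^{2}+4$.  The same is true for the tensor squares of these
ideals, and for $\BUsix$ in place of $Y$.  Choose non-zero classes
\[
   a\in PH_{2p+2}Y,\qquad a'\in PH_{2p^{2}+2}Y
\]
in these one-dimensional spaces.  By what we have just said, we may
regard them as primitive elements of $L$, and
\begin{equation}\label{eq:killed}
   \varphi(a)=\varphi(a')=0\quad\text{in }BP_{*}\BUsix/(p,v_{1}).
\end{equation}

\subsection{The first two primitives}

\begin{Lemma}\label{l-a}
In $L$ we have $a^{p}=\kappa v_{2}a$ and $r_{p}(a')=\lambda a$, where
$\kappa$ and $\lambda$ are non-zero elements of $\F_{p}$.
\end{Lemma}

\begin{proof}
In $H_{*}Y$, the class $a^{p}$ is a primitive annihilated by $\varphi$.
Its degree $2p^{2}+2p$ is not of the form $2p^{k}+2$, so it is zero.

The ring $H^{*}(Y;\Z_{p})$ is polynomial, so $a$ lifts to a primitive
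$\tilde a\in H_{2p+2}(Y;\Z_{p})$.  This group is also the augmentation
ideal of $BP_{*}Y$ in degree $2p+2$.  Since $\tilde a^{p}$ reduces to zero
in $H_{*}Y$, for degree reasons we can write
\begin{equation}\label{eq:relation}
   \tilde a^{p}=p\gamma+v_{1}w+v_{2}u
\end{equation}
in $BP_{*}Y$, with $\gamma$, $w$, and $u$ in the augmentation ideal, of
degrees $2p^{2}+2p$, $2p^{2}+2$, and $2p+2$.

Every $r_{E}$ with $E\neq 0$ lowers degree by at least $2p-2$.  It
therefore annihilates $\tilde a$ and $u$, and so also $\tilde a^{p}$.
Apply $r_{p}$ to \eqref{eq:relation} and use \eqref{eq:etaR}.  We find
that $v_{1}(r_{p}w+u)\equiv 0$ modulo $p$.  As $BP_{*}Y$ is free,
\begin{equation}\label{eq:rpw}
   r_{p}w\equiv-u\pmod p.
\end{equation}

We claim that $u$ is not divisible by $p$.  If it is, then after changing
$\gamma$ we may assume that $u=0$.  There are two operations which lower
degree by $2p^{2}-2$, namely $r_{p+1}$ and $r_{(0,1)}$.  Both annihilate
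$w$, since the augmentation ideal is zero in degree $4$.  Applying them
to \eqref{eq:relation} gives
\[
   p\,r_{p+1}\gamma+p\,r_{p}w=0,\qquad p\,r_{(0,1)}\gamma=0.
\]
By \eqref{eq:rpw}, both operations annihilate $\gamma$ modulo $p$.  So
the image of $\gamma$ in $H_{*}Y$ pairs to zero with the image of
$\mathcal{P}^{p+1}$.

On the other hand, choose $\alpha\in H^{2p+2}(Y;\Z_{p})$ with
$\langle\alpha,\tilde a\rangle=1$.  Since $\tilde a$ is primitive, we have
$\langle\alpha^{p},\tilde a^{p}\rangle=p!$.  In $H_{*}(Y;\Z_{p})$ the
relation \eqref{eq:relation} reads $\tilde a^{p}=p\gamma$, and so
$\langle\alpha^{p},\gamma\rangle=(p-1)!$ is a unit.  But
$\alpha^{p}\equiv\mathcal{P}^{p+1}\alpha$ modulo $p$.  This contradiction
proves the claim.

Now pass to $L$, where $a^{p}=v_{2}u$ and $u\neq 0$.  Since $a^{p}$ is
primitive and $L$ is free, $u$ is primitive.  Hence $u=\kappa a$ with
$\kappa\neq 0$, which is the first assertion.

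Neither $2p+2$ nor $2p^{2}+2$ is divisible by $2p$.  By \eqref{eq:MM}
and its dual, $PH_{*}Y\to QH_{*}Y$ is an isomorphism in these two
degrees.  So $a$ is indecomposable, and in $L$ we have $w=ca'+w'$ with
$c\in\F_{p}$ and $w'$ decomposable.  The operation $r_{p}$ preserves
decomposables, so \eqref{eq:rpw} gives
\[
   c\,r_{p}(a')\equiv-\kappa a\quad\text{modulo decomposables}.
\]
Thus $r_{p}(a')$ is non-zero.  It is primitive, since $a'$ is, and so it
is a non-zero multiple of $a$.
\end{proof}

\begin{Lemma}\label{l-aprime}
In $L$ we have $(a')^{p}=\mu v_{3}a$ for some $\mu\in\F_{p}$.
\end{Lemma}

\begin{proof}
The element $z=(a')^{p}$ is primitive of degree $2p^{3}+2p$.  Since
$\varphi$ is a ring homomorphism, \eqref{eq:killed} gives
$\varphi(z)=0$.  We may suppose that $z\neq 0$.

Filter $L$ by the submodules $k_{\geq d}\cdot L$, and filter
$BP_{*}\BUsix/(p,v_{1})$ in the same way.  The filtration quotients of
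$L$ are $k_{d}\otimes H_{*}Y$.  On these, the coproduct and $\varphi$ act
through their reductions to mod $p$ homology.  So if $z$ has filtration
exactly $d$, its leading term is a non-zero element of
\[
   k_{d}\otimes(\ker\varphi\cap PH_{2p^{3}+2p-d}Y).
\]
By property (3), $2p^{3}+2p-d=2p^{k}+2$, with $k$ equal to $1$, $2$, or
$3$.  Accordingly
\[
   d/(2p-2)=p^{2}+p+1,\quad p^{2}+1,\quad\text{or}\quad 1.
\]
None of these is divisible by $p+1$, so $d$ is not the degree of a power
of $v_{2}$.  The only other monomial of $k_{*}$ in this range is $v_{3}$.
Hence $k=1$, and the leading term is $\mu v_{3}\otimes a$.

The degrees of $k_{*}$ are multiples of $2p-2$.  A term of higher
filtration would therefore involve the reduced homology of $Y$ in degree
at most $4$, which is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-noY}]
By the Cartan formula, $\sum_{n}r_{n}t^{n}\colon L\to L[t]$ is a
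homomorphism of commutative rings of characteristic $p$.  Hence
\[
   r_{1}\bigl((a')^{p}\bigr)=0,\qquad
   r_{p^{2}}\bigl((a')^{p}\bigr)=\bigl(r_{p}a'\bigr)^{p}.
\]
By Lemma~\ref{l-a}, the second expression is $\lambda^{p}\kappa v_{2}a$,
which is non-zero.  So $(a')^{p}\neq 0$, and the scalar $\mu$ of
Lemma~\ref{l-aprime} is non-zero.  But $r_{1}a=0$, and so
\eqref{eq:etaR} gives
\[
   0=r_{1}\bigl((a')^{p}\bigr)=\mu\,r_{1}(v_{3})\,a=-\mu v_{2}^{p}a.
\]
This is impossible, since $L$ is free over $k_{*}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t-main}}

Suppose that $f\colon X\to B\GL R$ is a four-fold loop map with
$Mf\simeq HA$.  Then $X$ is connected, and the restriction of $f$ to the
universal cover is again a four-fold loop map.  By Lemma~\ref{l-cover},
we may assume that $X$ is simply connected and $A=\Z_{p}$.
Propositions~\ref{p-Y} and~\ref{p-noY} then contradict each other.  This
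proves the first part.

For the second part, Proposition~\ref{p-e3} provides a three-fold loop
map $f\colon U\to B\GL R$ with $Mf\simeq H\F_{p}$.  By
Lemma~\ref{l-cover}, its restriction to $SU$ has Thom spectrum
$H\Z_{p}$.  Let $U_{j}$ be the connected $p^{j}$-fold cover of $U$.  The
covering map is an infinite loop map, and multiplication gives an
equivalence of spaces $S^{1}\times SU\simeq U_{j}$.  Since $f$ is a loop
map, the Thom spectrum of its restriction to $U_{j}$ is
\[
   R/\bigl((1+p)^{p^{j}}-1\bigr)\wedge_{R}H\Z_{p}.
\]
This is $H\Z/p^{j+1}$ if $p$ is odd, and $H\Z/2^{j+2}$ if $p=2$ and
$j\geq 1$.  Together with $H\F_{2}$, these account for every $H\Z/p^{k}$
other than $H\Z/4$. \qed

\end{document}
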